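\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\supp}{supp}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\CL}{\mathcal{L}}

\title[Idempotent measures and normal series]
{A short proof of the Idempotent Measure Conjecture for groups with
solvable and stable layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Idempotent Measure Conjecture says that an idempotent fim Keisler
measure on a definable group concentrates on its stabilizer. Hoffmann
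recently proved it for groups with a finite definable normal series in
which every quotient is virtually solvable, or is stably embedded and
carries a stable induced structure.

We give a shorter proof of this theorem. The lifting step is derived
from one independence identity, and the stable case from strict
convexity of the $\ell^2$-norm on a space of local types. No previously
known case of the conjecture is used.
\end{abstract}

\maketitle

\section{Introduction}

The idempotent regular probability measures on a locally compact group
are exactly the Haar measures of its compact subgroups. This was shown
by Kawada and It\^o \cite{KI} for compact groups and by Pym \cite{Pym}
in general. The search for a model-theoretic version began with
Chernikov and Gannon \cite{CG}.

In that version the group is definable, the measures are the frequency
interpretation (fim) measures of \cite{HPS}, and convolution comes from
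the Morley product. A fim idempotent is called \emph{generically
transitive} if it concentrates on its right stabilizer. It is then the
only invariant measure on that type-definable subgroup
\cite[Proposition~3.37 and Remark~3.39]{CGK}. The Idempotent Measure
Conjecture states that all fim idempotents are generically transitive;
see \cite[Problem~3.41]{CGK} and \cite{GHK}. It was first proved in
stable theories \cite[Theorem~5.8]{CG} and for abelian groups
\cite[Theorem~3.45]{CGK}. Hoffmann \cite[Theorem~1.1]{Hof} obtained the
following common generalization, which we reprove here.

\begin{theorem}\label{thm:main}
Let $G$ be a group definable in an arbitrary theory, and let
$$\{1\}=G_0\leq G_1\leq\cdots\leq G_m=G$$
be definable normal subgroups of $G$. Assume that each $G_{i+1}/G_i$ is
virtually solvable as an abstract group, or is stably embedded with
stable induced structure. Then all global fim idempotent Keisler
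measures on $G$ are generically transitive.
\end{theorem}

The conjecture has since been proved in NIP theories \cite{Che} and in
NSOP$_1$ theories \cite{Hof2}. These results restrict the ambient
theory, so they do not cover Theorem~\ref{thm:main}. A further proof of
the solvable case, partly overlapping with Hoffmann's, is reported but
not presented in \cite{Che}.

We keep the plan of \cite{Hof}, which is to climb the series by
applying the next criterion \cite[Theorem~1.2]{Hof} to a normal
subgroup $N$ and its centralizer.

\begin{theorem}\label{thm:kernels}
Let $A$ and $B$ be definable normal subgroups of $G$ with $[A,B]=1$.
A global fim idempotent on $G$ is generically transitive as soon as its
images in $G/A$ and in $G/B$ are.
\end{theorem}

Our first simplification is in the proof of this criterion. Let $\mu$
be a fim idempotent, let $x,z$ be independent with law $\mu$, and let
$h$ be a definable homomorphism with $h_*\mu$ generically transitive.
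Lemma~\ref{lem:key} says that
$$(xgz,\,h(z))\quad\text{has law}\quad\mu\otimes h_*\mu$$
whenever $g=1$ or $g$ realizes a type in the support of $\mu$ over the
base model. Taking $h\colon G\to G/B$ and comparing two values of $g$
in one coset of $A$, we find that they give the same right translate of
$\mu$. Taking $h\colon G\to G/A$ and $g=1$, we find that this translate
is $\mu$. The identity generalizes parts of
\cite[Lemmas~3.1 and~3.2]{Hof} and is proved by the same averaging
method. Using it in this way removes the conjugation-invariant auxiliary
measures and the cancellation argument of
\cite[Lemmas~3.3 and~3.4]{Hof}, as well as the analysis of the set
$\{g:\mu*\delta_g*\mu=\mu\}$.

The second simplification concerns stable kernels. In \cite{Hof} the
group $G/C_G(N)$ is coded in the imaginaries of the structure induced
on $N$, Morley products in the two structures are compared, and the
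classification theorem of \cite{CG} is invoked. We instead embed
$G/C_G(N)$ in a power of $N$ by a chain condition, and prove the stable
case directly in the ambient theory (Proposition~\ref{prop:stable}).
This also handles finite kernels, so a single induction proves
Theorem~\ref{thm:main}. Apart from textbook material, we quote only the
general properties of measures listed in Fact~\ref{fact:basic}, none of
which involves a group.

Section~\ref{sec:prelim} fixes notation and proves two lemmas on fim
measures. Theorem~\ref{thm:kernels} is proved in
Section~\ref{sec:kernels}, stable groups are treated in
Section~\ref{sec:stable}, and Section~\ref{sec:series} contains the
induction.

\section{Preliminaries}\label{sec:prelim}

Let $\FC$ be a monster model of a complete theory $T=T^{\mathrm{eq}}$,
and let $G$ be a definable group. Definable sets and maps may use
parameters. The letters $M,M'$ denote small models over which $G$ is
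defined. We write $a^g=g^{-1}ag$.

\subsection{Measures and random elements}

Measures are global Keisler measures, and the restriction $\mu|M$ is
viewed as a regular Borel measure on the space of types over $M$.
A measure \emph{concentrates} on a type-definable set if all definable
supersets of that set have measure one. A measure $\mu$ is
\emph{definable over $M$} if, for each formula $\varphi$, the number
$\mu(\varphi(x;b))$ is a continuous function of $\tp(b/M)$. Its
\emph{Morley product} with a measure $\nu$ is then defined by
$$(\mu\otimes\nu)(\varphi(x,y))=\int\mu(\varphi(x,b))\,d(\nu|M')(b),$$
for any $M'\supseteq M$ containing the parameters of $\varphi$. The
$n$-th Morley power of $\mu$ is written $\mu^{(n)}$.

\begin{definition}\label{def:fim}
A measure $\mu$ definable over $M$ is \emph{fim over $M$} if for each
formula $\varphi(x;y)$ there are $\theta_n(x_1,\ldots,x_n)\in\CL(M)$
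with $\mu^{(n)}(\theta_n)\to1$ and
$$\sup_{\bar a\models\theta_n}\ \sup_b\
\Bigl|\tfrac1n\#\{i:\ \models\varphi(a_i;b)\}-\mu(\varphi(x;b))\Bigr|
\longrightarrow0.$$
It is then fim over all larger models. We say \emph{fim} for fim over
some $M$.
\end{definition}

\begin{fact}\label{fact:basic}
\leavevmode
\begin{enumerate}[(i)]
\item The Morley product preserves definability over $M$. On definable
measures it is associative, and
$(f\times f')_*(\mu\otimes\nu)=f_*\mu\otimes f'_*\nu$ for definable
maps $f,f'$.
\item Pushforward by an $M$-definable map preserves definability over
$M$ and being fim over $M$. The Morley powers of a fim measure are
invariant under permuting coordinates.
\item Let $\mu$ be fim over $M$ and let $E\supseteq M$ be a small set.
A definable $E$-invariant measure that agrees with $\mu$ over $E$ is
equal to $\mu$.
\end{enumerate}
\end{fact}

See \cite[Theorems~2.18 and~5.16]{CGH} and
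\cite[Fact~3.7 and Proposition~3.26]{CGK} for (i) and (ii), and
\cite[Proposition~3.11(1)]{CGK} for (iii).

From now on $\mu$ is a fim measure on $G$, and we describe pushforwards
in probabilistic language. A \emph{random element} is a definable map
$u$ from some $G^n$ to any sort, and its \emph{law} is $u_*\mu^{(n)}$.
The letters $x,y,z,x_0,x_1,\ldots$ stand for distinct coordinates. We
write $u\sim\lambda$ if $u$ has law $\lambda$, and $u\sim v$ if $u$ and
$v$ have the same law. We call $u$ and $v$ \emph{independent} if the
law of $(u,v)$ is the Morley product of their laws. By
Fact~\ref{fact:basic}, this holds whenever $u$ and $v$ involve disjoint
sets of coordinates. In particular any two laws commute, so
independence is symmetric.

The phrases \emph{almost all} and \emph{almost surely} refer to a
type-definable set on which the relevant power of $\mu$ concentrates.
The integral defining the Morley product gives
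\begin{equation}\label{eq:integrate}
u(\bar x,\bar b)\sim v(\bar x,\bar b)\text{ for almost all }\bar b
\quad\Longrightarrow\quad u(\bar x,\bar y)\sim v(\bar x,\bar y).
\end{equation}
Finally, put
$$P_M=\{b\in G:\tp(b/M)\in\supp(\mu|M)\}.$$
This is the smallest $M$-type-definable set on which $\mu$
concentrates.

The first lemma produces independence. It is the finite form of
\cite[Theorem~3.13]{CGK} given in \cite[Lemma~2.5]{Hof}, and we recall
the argument.

\begin{lemma}\label{lem:average}
Let $u,v$ be random elements, where the law $\nu$ of $v$ is fim.
Suppose that for each $n$ there are random elements $t,v_1,\ldots,v_n$
with $(v_1,\ldots,v_n)\sim\nu^{(n)}$ and $(t,v_i)\sim(u,v)$ for all
$i$. Then $u$ and $v$ are independent.
\end{lemma}

\begin{proof}
Let $u\sim\lambda$ and $(u,v)\sim\tau$. Take a formula $\varphi(r,s)$
with parameters and $\varepsilon>0$. As $\nu$ is fim, there are $n$ and
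$\theta$ with $\nu^{(n)}(\theta)>1-\varepsilon$ such that
$$\Bigl|\tfrac1n\#\{i:\ \models\varphi(a,b_i)\}-\nu(\varphi(a,s))\Bigr|
<\varepsilon\qquad\text{for all $a$ and all $\bar b\models\theta$.}$$
Substitute $t$ for $a$ and $v_i$ for $b_i$, and integrate. The first
term has mean $\tau(\varphi)$ and the second has mean
$(\nu_s\otimes\lambda_r)(\varphi)$. So these two numbers differ by at
most $2\varepsilon$.
\end{proof}

The second lemma turns independence into a statement about individual
parameters. The case $h=\mathrm{id}$ is contained in
\cite[Lemma~2.4]{Hof}.

\begin{lemma}\label{lem:fibres}
Let $\mu$ be fim over $M$, and let $f(\bar x,y)$ and $h(y)$ be
independent $M$-definable random elements with $f(\bar x,y)\sim\mu$.
Suppose that, for $b\in P_M$, the law $\lambda_b$ of $f(\bar x,b)$
depends only on $h(b)$. Then $\lambda_b=\mu$ for all $b\in P_M$.
\end{lemma}

\begin{proof}
Every $\sigma\in\Aut(\FC/M)$ preserves $P_M$ and sends $\lambda_b$ to
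$\lambda_{\sigma(b)}$. Hence, for $b\in P_M$, the definable measure
$\lambda_b$ is invariant over $Mh(b)$. By Fact~\ref{fact:basic}(iii) it
is enough to show, for each $\varphi(r,s)\in\CL(M)$, that
$$F(b)=\lambda_b(\varphi(r,h(b)))-\mu(\varphi(r,h(b)))$$
vanishes on $P_M$.

This is a continuous function of $\tp(b/M)$. On $P_M$ it depends only
on $\tp(h(b)/M)$, since $\sigma(h(b))=h(b')$ gives
$F(b)=F(\sigma(b))=F(b')$. Now $h$ maps the compact space
$\supp(\mu|M)$ onto $\supp(h_*\mu|M)$, so $F$ descends to a continuous
function on the latter. Evaluating
$(f(\bar x,y),h(y))\sim\mu\otimes h_*\mu$ on the formulas
$\varphi(r,s)\wedge\psi(s)$ with $\psi\in\CL(M)$, we see that this
function has integral zero over every clopen set. It is therefore zero.
\end{proof}

\subsection{Convolution and stabilizers}

The convolution $\mu*\mu$ is the law of $xy$, so $\mu$ is
\emph{idempotent} when $xy\sim\mu$. In that case every nonempty product
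of distinct coordinates has law $\mu$. For $g\in G$ let $\mu g$ be the
law of $xg$, and let $\Stab(\mu)=\{g\in G:\mu g=\mu\}$. This subgroup
is the common zero set of the functions
$$d_\varphi(g)=\sup_c\,\bigl|\mu(\varphi(xg;c))-\mu(\varphi(x;c))\bigr|
\qquad(\varphi\in\CL).$$
If $\mu$ is definable over $M$, each $d_\varphi$ is a uniform limit of
finite-valued $M$-definable functions, hence continuous in $\tp(g/M)$.
So $\Stab(\mu)$ is $M$-type-definable.

\begin{definition}
An idempotent $\mu$ which is fim over $M$ is \emph{generically
transitive} if it concentrates on $\Stab(\mu)$, that is, if
$P_M\subseteq\Stab(\mu)$.
\end{definition}

The following properties are known; compare \cite[Fact~2.7]{Hof}.

\begin{lemma}\label{lem:images}
Let $\mu$ be a fim idempotent, let $h$ be a definable homomorphism on
$G$, and put $\nu=h_*\mu$.
\begin{enumerate}[(i)]
\item $\nu$ is a fim idempotent, and is generically transitive if $\mu$
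is.
\item If $\nu$ is generically transitive, then $h(x)^{-1}\sim h(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use Fact~\ref{fact:basic} together with
$h(x)h(y)=h(xy)\sim\nu$ and $h(\Stab(\mu))\subseteq\Stab(\nu)$. For
(ii), we have $h(xb)\sim h(x)$ for almost all $b$, so
$(h(xy),h(y))\sim\nu^{(2)}$ by \eqref{eq:integrate}. By symmetry,
$(h(xy),h(y))\sim(h(y),h(xy))$. Apply $(r,s)\mapsto rs^{-1}$ to both
sides.
\end{proof}

\subsection{Stable sets}

Call a definable set $D$ \emph{stable} if no formula $\varphi(x;y)$ has
the order property with $x$ ranging over a finite power of $D$ and $y$
over any sort. Finite sets are stable, and so is every set that injects
definably into a power of a stable set.

The hypothesis that $D$ is \emph{stably embedded with stable induced
structure} means the following. For some small $E$ over which $D$ is
defined, the structure on $D$ given by all $E$-definable relations is
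stable, and it defines every definable subset of every $D^k$ using
parameters from $D$.

Such a set is stable in our sense. Otherwise there is an
$E$-indiscernible sequence $(a_i,b_i)_{i<\omega}$ with $a_i\in D^k$
such that $\varphi(a_i;b_j)$ holds exactly when $i<j$. On $D^k$, the
formula $\varphi(x;b_0)$ is equivalent to some $\psi(x;c_0)$ of the
induced structure. Applying automorphisms over $E$, each
$\varphi(x;b_j)$ is equivalent to some $\psi(x;c_j)$. Then $\psi$ has
the order property, a contradiction.

\section{Generic transitivity and commuting kernels}\label{sec:kernels}

In the next lemma, the assertion $xgz\sim\mu$ is the sandwich identity
of \cite[Lemma~3.1]{Hof}, which for types goes back to
\cite[Remark~2.22]{CGK}. The case $g=1$ is \cite[Lemma~3.2]{Hof}. Words
of the form $x_0gx_1g\cdots gx_n$ are also used in
\cite[Section~3]{Che}.

\begin{lemma}\label{lem:key}
Let $\mu$ be idempotent and fim over $M$, and let $h$ be an
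$M$-definable homomorphism on $G$ such that $\nu=h_*\mu$ is generically
transitive. Then
$$(xgz,\,h(z))\sim\mu\otimes\nu\qquad\text{for all }g\in P_M\cup\{1\}.$$
\end{lemma}

\begin{proof}
We first check that $xgz\sim\mu$. For $g=1$ this is idempotence. Put
$t=x_0x_1\cdots x_{n+1}$. Grouping the factors on either side of $x_i$
gives $(t,x_i)\sim(xyz,y)$ for $1\leq i\leq n$. So $xyz$ and $y$ are
independent by Lemma~\ref{lem:average}, and Lemma~\ref{lem:fibres},
applied with the identity map, gives $xgz\sim\mu$ for $g\in P_M$.

By induction, every word $x_igx_{i+1}g\cdots gx_j$ now has law $\mu$.
Put
$$z_i=x_igx_{i+1}g\cdots gx_n\qquad(0\leq i\leq n).$$
For $1\leq i\leq n$ we have $z_0=(x_0g\cdots gx_{i-1})\,g\,z_i$, and
therefore
$$(z_0,h(z_i))\sim(xgz,h(z)).$$
The subgroup $h^{-1}(\Stab(\nu))$ is $M$-type-definable and $\mu$
concentrates on it, so it contains $P_M$. Thus, for $i<n$, the second
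factor in $h(z_i)=h(x_i)\,h(gz_{i+1})$ lies in $\Stab(\nu)$ for almost
all values of $x_{i+1},\ldots,x_n$. By \eqref{eq:integrate},
$$(h(z_i),h(z_{i+1}),\ldots,h(z_n))\sim
(h(x_i),h(z_{i+1}),\ldots,h(z_n)).$$
Downward induction on $i$ gives $(h(z_1),\ldots,h(z_n))\sim\nu^{(n)}$.
By Lemma~\ref{lem:average}, $xgz$ and $h(z)$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernels}]
Let $\mu$ be the idempotent, let $\alpha\colon G\to G/A$ and
$\beta\colon G\to G/B$ be the quotient maps, and choose $M$ over which
$\mu$ is fim and $A,B$ are defined. We claim that, for $g\in P_M$, the
translate $\mu g$ depends only on $\alpha(g)$.

Let $g,g'\in P_M$ with $g'=ga$ and $a\in A$. Since $a$ centralizes $B$,
the conjugate $a^z$ is a definable function of $\beta(z)$.
Lemma~\ref{lem:key}, used first for $g$ and then for $g'$, gives
$$(xa^z,\beta(z))\sim(xgz\,a^z,\beta(z))=(xg'z,\beta(z))
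\sim\mu\otimes\beta_*\mu.$$
Apply Lemma~\ref{lem:fibres} to $xa^z$ and $\beta(z)$, over a model
containing $M$ and $a$. It shows that $a^z\in\Stab(\mu)$ almost surely.

The measure $\beta_*\mu$ is invariant under right translation by
$\beta(g)$ and, by Lemma~\ref{lem:images}(ii), under inversion. Hence
$\beta((yg)^{-1})\sim\beta(z)$, and so
$$(yg')(yg)^{-1}=a^{(yg)^{-1}}\sim a^z.$$
For almost all $b$ we therefore have $(bg')(bg)^{-1}\in\Stab(\mu)$,
which says that $xbg'\sim xbg$. By \eqref{eq:integrate} and
idempotence, $xg'\sim xyg'\sim xyg\sim xg$. This proves the claim.

By Lemma~\ref{lem:key} for $\alpha$ and the element $1$, the random
elements $xy$ and $\alpha(y)$ are independent. The claim allows us to
apply Lemma~\ref{lem:fibres} to them, and we get $\mu g=\mu$ for all
$g\in P_M$.
\end{proof}

\section{Generic transitivity for stable groups}\label{sec:stable}

On a discrete group, an idempotent probability measure is an average of
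its own translates. These all have the same $\ell^2$-norm, so by strict
convexity they equal the measure. We transport this classical argument
to a space of local types. Measures on such a space are atomic, as
observed by Keisler \cite{Kei}. Translation-invariant ranks were used
for idempotent types in \cite[Section~2]{CGK}.

\begin{proposition}\label{prop:stable}
If the definable group $G$ is a stable set, then every fim idempotent
$\mu$ on $G$ is generically transitive.
\end{proposition}

\begin{proof}
Let $\mu$ be fim over $M$ and fix a formula $\varphi$. It suffices to
show that $\int d_\varphi\,d\mu=0$, for then $d_\varphi$ vanishes on
$P_M$.

Let $X$ be the Stone space of the Boolean algebra of subsets of $G$
generated by the sets $\varphi(xg;c)$, for all $g\in G$ and all $c$.
Right translation makes $G$ act on $X$ by homeomorphisms. The
generators are instances of one stable formula, so $X$ is scattered:
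each point is isolated in some Cantor--Bendixson derivative of $X$
\cite[Chapter~1, \S3]{Pil}. A measure $\rho$ on $G$ induces a regular
Borel measure on $X$. It is purely atomic, since otherwise the support
of its diffuse part would have an isolated point. We regard $\rho$ as
the vector $(\rho(p))_{p\in X}$ in $\ell^1(X)\subseteq\ell^2(X)$.

Choose a net of finitely supported probability measures $\eta_i$ on $G$
converging to $\mu$ on each definable set. (For each finite definable
partition of $G$, move the mass of every piece to one of its points.)
Put $\rho_i=\int\mu g\,d\eta_i(g)$. As $\mu$ is definable, $\rho_i$
converges to $\mu*\mu=\mu$ on each definable set. By regularity,
$\limsup_i\rho_i(C)\leq\mu(C)$ for all closed $C\subseteq X$.

Given $p\in X$, let $Z$ be the derivative in which $p$ is isolated.
It is $G$-invariant, so $\rho_i(Z)=\mu(Z)$. Since $Z\setminus\{p\}$ is
closed, we get $\liminf_i\rho_i(p)\geq\mu(p)$. Summing over finite sets
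of points gives
$\liminf_i\langle\rho_i,\mu\rangle\geq\|\mu\|_2^2$. All translates of
$\mu$ have the same norm, so
$$\int\|\mu g-\mu\|_2^2\,d\eta_i(g)
=2\|\mu\|_2^2-2\langle\rho_i,\mu\rangle\longrightarrow0.$$

Finally, let $\varepsilon>0$ and choose $k$ points of $X$ carrying
$\mu$-mass at least $1-\varepsilon$. Then
$$d_\varphi(g)\leq\sum_{p\in X}\max\{0,\,\mu(p)-(\mu g)(p)\}
\leq\varepsilon+k\|\mu g-\mu\|_2.$$
By continuity of $d_\varphi$ and the Cauchy--Schwarz inequality,
$\int d_\varphi\,d\mu=\lim_i\int d_\varphi\,d\eta_i\leq\varepsilon$.
\end{proof}

The proof of the next lemma is the chain condition argument of Baldwin
and Saxl~\cite{BS}.

\begin{lemma}\label{lem:centralizer}
If a definable normal subgroup $N$ of $G$ is a stable set, then so is
$G/C_G(N)$.
\end{lemma}

\begin{proof}
It is enough to find $n_1,\ldots,n_k\in N$ with
$C_G(N)=C_G(n_1,\ldots,n_k)$, because then
$g\mapsto(n_1^g,\ldots,n_k^g)$ induces a definable injection of
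$G/C_G(N)$ into $N^k$.

If there are none, choose $n_i\in N$ and $g_i\in G$, for $i<\omega$,
such that $g_i$ commutes with $n_j$ for all $j<i$ but not with $n_i$.
By Ramsey's theorem we may assume that $g_i$ commutes with $n_j$ either
for no pair $i<j$ or for all of them. In the first case, $n_j$ commutes
with $g_i$ exactly when $j<i$. In the second, $n_j$ fails to commute
with $g_0\cdots g_{i-1}$ exactly when $j<i$. Both contradict the
stability of $N$.
\end{proof}

\section{Generic transitivity for groups with a normal series}
\label{sec:series}

It remains to split the virtually solvable quotients into abelian and
finite pieces. The definition of the radical used below is Ould
Houcine's \cite{OH}, and the abelian layer is that of
\cite[Lemma~4.2]{Hof}.

\begin{lemma}\label{lem:refine}
A definable virtually solvable group $L$ has a finite series of
definable characteristic subgroups whose quotients are abelian or
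finite.
\end{lemma}

\begin{proof}
For a conjugation-invariant set $Y\subseteq L$, put $Y^{[0]}=Y$ and
$Y^{[i+1]}=\{[u,v]:u,v\in Y^{[i]}\}$. The subgroup
$\langle Y^{[i+1]}\rangle$ is normal, and the elements of $Y^{[i]}$
commute modulo it. So $Y^{[i]}$ generates the $i$-th derived subgroup
of $\langle Y\rangle$.

The normal core of a solvable subgroup of finite index again has finite
index. Let $R$ be a solvable normal subgroup of least index, and let
$d$ be its derived length. Then $R$ contains all solvable normal
subgroups of $L$, so it is characteristic. It is definable, since
$g\in R$ if and only if the conjugacy class $g^L$ satisfies
$(g^L)^{[d]}=\{1\}$.

We use induction on $d$. If $d=0$, then $L$ is finite. Otherwise let
$A$ be the centre of $C_L(R^{[d-1]})$. This subgroup is definable,
characteristic and abelian, and it contains the abelian group
$\langle R^{[d-1]}\rangle$. So $R/A$, which is the largest solvable
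normal subgroup of $L/A$, has derived length less than $d$. Pull back a
series for $L/A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Refine the series by applying Lemma~\ref{lem:refine} to each virtually
solvable quotient. The new terms are normal in $G$, because they come
from characteristic subgroups of the groups $G_{i+1}/G_i$. Every
quotient is now abelian or a stable set. We prove the conclusion for
all series of this kind, by induction on the length $m$. For $m=0$ the
group is trivial.

Let $m>0$, let $\mu$ be a fim idempotent on $G$, and put $N=G_1$. The
image of $\mu$ in $G/N$ is a fim idempotent, so it is generically
transitive by induction. The image in $G/C_G(N)$ is generically
transitive as well. If $N$ is abelian, this follows from
Lemma~\ref{lem:images}(i), since $G/C_G(N)$ is then a quotient of
$G/N$. If $N$ is stable, it follows from Lemma~\ref{lem:centralizer}
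and Proposition~\ref{prop:stable}. Theorem~\ref{thm:kernels}, with
$A=N$ and $B=C_G(N)$, shows that $\mu$ is generically transitive.
\end{proof}

\begin{thebibliography}{GHK25}

\bibitem[BS76]{BS}
J.~T. Baldwin and J.~Saxl,
\emph{Logical stability in group theory},
J. Austral. Math. Soc. Ser. A \textbf{21} (1976), 267--276.

\bibitem[Che26]{Che}
A.~Chernikov,
\emph{Idempotent generically stable measures in NIP groups},
arXiv:2611.27098 (2026).

\bibitem[CG22]{CG}
A.~Chernikov and K.~Gannon,
\emph{Definable convolution and idempotent Keisler measures},
Israel J. Math. \textbf{248} (2022), 271--314.

\bibitem[CGK26]{CGK}
A.~Chernikov, K.~Gannon and K.~Krupi\'nski,
\emph{Definable convolution and idempotent Keisler measures III.
Generic stability, generic transitivity, and revised Newelski's
conjecture},
J. Lond. Math. Soc. \textbf{114} (2026), e70639.

\bibitem[CGH23]{CGH}
G.~Conant, K.~Gannon and J.~Hanson,
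\emph{Keisler measures in the wild},
Model Theory \textbf{2} (2023), 1--67.

\bibitem[GHK25]{GHK}
K.~Gannon, D.~M. Hoffmann and K.~Krupi\'nski,
\emph{Convolution semigroups for automorphism dynamics},
arXiv:2507.23503 (2025).

\bibitem[Hof26a]{Hof}
D.~M. Hoffmann,
\emph{The Idempotent Measure Conjecture beyond solvable and stable
groups},
arXiv:2611.10100 (2026).

\bibitem[Hof26b]{Hof2}
D.~M. Hoffmann,
\emph{Idempotent generically stable measures in NSOP$_1$ groups},
arXiv:2611.31342, version dated November 23, 2026. Also listed under the
title \emph{Idempotent generically stable measures in NATP groups}.

\bibitem[HPS13]{HPS}
E.~Hrushovski, A.~Pillay and P.~Simon,
\emph{Generically stable and smooth measures in NIP theories},
Trans. Amer. Math. Soc. \textbf{365} (2013), 2341--2366.

\bibitem[KI40]{KI}
Y.~Kawada and K.~It\^o,
\emph{On the probability distribution on a compact group. I},
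Proc. Phys.-Math. Soc. Japan (3) \textbf{22} (1940), 977--998.

\bibitem[Kei87]{Kei}
H.~J. Keisler,
\emph{Measures and forking},
Ann. Pure Appl. Logic \textbf{34} (1987), 119--169.

\bibitem[Oul13]{OH}
A.~Ould Houcine,
\emph{A remark on the definability of the Fitting subgroup and the
soluble radical},
Math. Log. Q. \textbf{59} (2013), 62--65.

\bibitem[Pil96]{Pil}
A.~Pillay,
\emph{Geometric Stability Theory},
Oxford Logic Guides 32, Oxford University Press, 1996.

\bibitem[Pym62]{Pym}
J.~S. Pym,
\emph{Idempotent measures on semigroups},
Pacific J. Math. \textbf{12} (1962), 685--698.

\end{thebibliography}

\end{document}
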